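\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}{Question}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Sh}{\mathrm{Sh}}

\title{Uniform amenability and hyperfiniteness at the boundary\\ of acylindrical actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a countable group act acylindrically on a separable hyperbolic space $X$, with no assumption of local compactness, dimension or growth. We prove that the action on the horofunction boundary is uniformly Borel amenable. The same holds on the Gromov boundary when, for instance, $X$ is CAT(0) or strongly hyperbolic. We deduce that these boundary actions are hyperfinite for every acylindrical action of a hyperbolic group, and of a graph of groups whose vertex groups are not acylindrically hyperbolic.
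\end{abstract}

\section{Introduction}

When a countable group acts on a Polish space, its orbits can rarely be told apart by a real-valued Borel invariant. Descriptive set theory ranks such classification problems by difficulty. Directly above the solvable ones lie the \emph{hyperfinite} equivalence relations, the increasing unions of Borel equivalence relations with finite classes. They are amenable, and whether the converse holds is a central open problem. Actions on boundaries of hyperbolic spaces are a natural testing ground, since they tend to be amenable although the acting groups are not.

Hyperfiniteness of the boundary action was proved for free groups by Dougherty, Jackson and Kechris \cite{DJK}, for cubulated hyperbolic groups by Huang, Sabok and Shinko \cite{HSS}, and for all hyperbolic groups by Marquis and Sabok \cite{MS} (see also Naryshkin and Vaccaro \cite{NV1}). Further cases include arc and curve graphs \cite{PS}, relatively hyperbolic groups \cite{Kar}, acylindrical actions on trees \cite{KOSS}, and actions preserving suitable tree decompositions \cite{KM}. Oyakawa \cite{Oya} showed that each countable acylindrically hyperbolic group has \emph{some} non-elementary acylindrical action with hyperfinite boundary. Karpinski, Osajda and Oyakawa \cite{KOO} treated the coned-off Cayley graphs of a class of graphical small cancellation groups, and asked the following for Cayley graphs $X$.

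\begin{ques}\label{Q1}
Let a countable group $G$ act acylindrically on a hyperbolic space $X$. Is the action of $G$ on the Gromov boundary $\partial X$ hyperfinite?
\end{ques}

Each of these results uses the geometry of a particular kind of space. For a general $X$, even amenability is a problem: the boundary amenability theorems of Adams \cite{Adams} and Kaimanovich \cite{Kai04} need bounds on the growth of $X$. Moreover, the criterion of Naryshkin and Vaccaro \cite{NV2}, which deduces hyperfiniteness from amenability for treeable relations, requires a \emph{uniform} form of amenability. They obtain uniformity for continuous actions on $\sigma$-compact spaces, but $\partial X$ is typically not $\sigma$-compact.

We prove uniform amenability (Definition \ref{def:ua}) for all acylindrical actions, on the horofunction boundary $\partial_hX$. This space maps equivariantly onto $\partial X$, and coincides with it when $X$ is CAT(0) or strongly hyperbolic.

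\begin{mainthm}
Let a countable group $G$ act acylindrically on a separable geodesic hyperbolic space $X$. Let $Z$ be either $\partial_hX$, or $\partial X$ provided that the fibers of $\partial_hX\to\partial X$ are countable.
\begin{enumerate}
\item[(1)] The action $G\curvearrowright Z$ is uniformly Borel amenable. Consequently, it is hyperfinite if and only if it is treeable.
\item[(2)] The action $G\curvearrowright Z$ is hyperfinite in each of the following cases.
\begin{enumerate}
\item[(a)] Every finitely generated subgroup of $G$ acts properly on a connected hyperbolic graph of bounded degree.
\item[(b)] $G$ acts without inversions on a countable tree, and no vertex stabilizer is acylindrically hyperbolic.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Conditions (a) and (b) concern only the group, so the conclusion applies to all of its acylindrical actions. Case (a) covers hyperbolic groups and their subgroups. Case (b) covers graph manifold groups and all countable graphs of amenable groups. For example, every acylindrical action of one of these groups on a separable CAT($-1$) space is hyperfinite on the Gromov boundary.

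The proof has three steps. First, we show that $G\curvearrowright\partial X$ is amenable with respect to every measure. We know no reference for this, and give a spectral radius argument in the spirit of Kesten. By \cite{FKSV}, it yields almost equivariant probability measures on each compact subset of $\partial X$.

The second step is the main one. Given a finitely generated subgroup and a boundary point, we record how long a word must be to approach the point to a given depth. Bounds on these lengths define compact subsets of $\partial X$. A horofunction lets us choose the bounds at random so that neighboring points of an orbit choose the \emph{same} compact set with high probability. Averaging over the choice gives uniformity.

Third, we pass to hyperfiniteness. Case (b) reduces to \cite{NV2}. In case (a) we combine the idea of following the majority of the mass, which comes from end selection on trees and from \cite{NV2}, with the use of a Borel function as in \cite{NV1}.

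We do not settle Question \ref{Q1} in full. First, for other groups our result leaves the implication from uniform Borel amenability to hyperfiniteness. In general this implication contains Weiss's question on amenable groups (see \cite{GMRS} for recent progress). Second, we use that horofunctions transform by an exact cocycle, whereas on $\partial X$ there is in general only a quasi-cocycle. This leaves the following question.

\begin{ques}
Is the orbit equivalence relation on $\partial X$ hyper-u-amenable, in the sense of \cite{NV2}, for every acylindrical action?
\end{ques}

\section{Preliminaries}

\subsection{Hyperbolic spaces and their boundaries}

Throughout, $X$ is a separable geodesic hyperbolic space with base point $o$, and $G$ is a countable group acting on $X$ by isometries. We refer to \cite{BH} for background. The Gromov product $(x,y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$ is extended to $X\cup\partial X$ in the usual way. The boundary $\partial X$ has a complete separable metric comparable to $e^{-a(\xi,\eta)_o}$ for some $a>0$ \cite[Section 6]{BS}.

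We write $\lesssim$ and $\approx$ for inequality and equality up to an additive error that depends only on the hyperbolicity constant. For $\xi\in\partial X$ and $x\in X$, put $\beta_\xi(x)=d(o,x)-2(x,\xi)_o$. If $x_n\to\xi$, then $d(x,x_n)-d(o,x_n)\approx\beta_\xi(x)$ for large $n$. For $x,y,z\in X\cup\partial X$, $\xi,\eta\in\partial X$ and $g,h\in G$, we have
\begin{align}
(x,z)_o&\gtrsim\min\{(x,y)_o,(y,z)_o\},\label{eq:hyp}\\
\beta_{g^{-1}\xi}(ho)&\approx\beta_\xi(gho)-\beta_\xi(go),\label{eq:coc}\\
(g^{-1}\xi,g^{-1}\eta)_o&\approx(\xi,\eta)_o+\tfrac12\big(\beta_\xi(go)+\beta_\eta(go)\big),\label{eq:conf}\\
d(o,go)&\approx(go,\xi)_o+(g^{-1}o,g^{-1}\xi)_o.\label{eq:dist}
\end{align}
The last three are limits of exact identities in $X$.

\begin{defn}
Consider the closure of the set of functions $d(\cdot,x)-d(o,x)$, $x\in X$, under pointwise convergence. The \textbf{horofunction boundary} $\partial_hX$ is the set of functions in this closure that are unbounded below. The group acts by $(g^{-1}z)(x)=z(gx)-z(go)$.
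\end{defn}

The space $\partial_hX$ is Polish. There is a continuous equivariant surjection $\pi:\partial_hX\to\partial X$ with $z\approx\beta_{\pi(z)}$; see \cite[Section 3]{MT}. Its fibers are closed in the above compact closure, hence compact. It is a bijection if $X$ is CAT(0) (see \cite[Chapter II.8]{BH}) or strongly hyperbolic \cite{NS}.

\begin{defn}
A \textbf{boundary with heights} is a standard Borel $G$-space $Z$ with an equivariant Borel map $\pi:Z\to\partial X$ and a Borel map $z\mapsto b_z\in\R^G$ such that
\[
b_{g^{-1}z}(h)=b_z(gh)-b_z(g)\qquad\text{and}\qquad\sup_{z,g}\,|b_z(g)-\beta_{\pi(z)}(go)|<\infty.
\]
\end{defn}

\begin{lem}\label{lem:heights}
Both spaces $Z$ in the Main Theorem are boundaries with heights.
\end{lem}

\begin{proof}
For $\partial_hX$ take $b_z(g)=z(go)$. Suppose that the fibers of $\pi$ are countable. Then the last nonempty Cantor--Bendixson derivative of $\pi^{-1}(\xi)$ is finite, and we let $b_\xi$ be the average of $b_z$ over it. The fibers depend on $\xi$ in a Borel way, so their ranks are bounded by a countable ordinal \cite[28.8 and 35.23]{Kec}. Hence $\xi\mapsto b_\xi$ is Borel.
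\end{proof}

\subsection{Descriptive set theory}

A countable Borel equivalence relation is \textbf{smooth} if it has a Borel transversal. It is \textbf{treeable} if its classes are the components of an acyclic Borel graph. It is \textbf{$\mu$-hyperfinite} if it is hyperfinite on a $\mu$-conull Borel set. We apply these words to an action when they hold for its orbit equivalence relation, and we use the standard closure properties in \cite[Propositions 1.3 and 3.3]{JKL} freely. We equip $\Prob(G)$ with the $\ell^1$-norm.

\begin{defn}\label{def:ua}
A Borel action $G\curvearrowright Z$ is \textbf{uniformly Borel amenable} if for every finite $S\subset G$ and every $\varepsilon>0$ there is a Borel map $p:Z\to\Prob(G)$ such that $\|p(sz)-sp(z)\|\le\varepsilon$ for all $s\in S$ and all $z\in Z$.
\end{defn}

In this case the Schreier graph of each finite subset of $G$ is u-amenable in the sense of \cite[Section 3]{NV2}, so the orbit equivalence relation is hyper-u-amenable. (See also \cite{ET} for the related notion for graphs.) The next statement is therefore a case of \cite[Theorem 2]{NV2}.

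\begin{prop}\label{prop:NV}
A uniformly Borel amenable treeable action is hyperfinite.
\end{prop}

\begin{prop}[{\cite[Appendix A]{FKSV}; see \cite[Section 3.1]{NV2}}]\label{prop:FKSV}
Let $G$ act continuously on a Polish space $Y$ with amenable stabilizers. Suppose that the action is $\mu$-hyperfinite for every Borel probability measure $\mu$. Then for all compact $K\subset Y$, finite $S\subset G$ and $\varepsilon>0$, there is a continuous $q:Y\to\Prob(G)$ with $\|q(sy)-sq(y)\|<\varepsilon$ for all $s\in S$ and $y\in K$.
\end{prop}

The following is Kaimanovich's isoperimetric criterion \cite{Kai97}, combined with the fact that $\mu$-hyperfiniteness passes to increasing unions.

\begin{prop}\label{prop:Kai}
Let $G$ act on a standard probability space $(Y,\mu)$, preserving the measure class, so that each element has bounded Radon--Nikodym derivative. Weight the points of each orbit by the Radon--Nikodym cocycle. If the action is not $\mu$-hyperfinite, then there are a finite symmetric $S\subset G\setminus\{1\}$, a Borel set $A$ with $\mu(A)>0$, and $c>0$ with the following property. For almost every $y$, every finite set in the $S$-Schreier graph induced on $Gy\cap A$ has a boundary of weight at least $c$ times its own weight.
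\end{prop}

A locally finite Borel graph has \textbf{Borel asymptotic dimension} at most $n$ if for every $r$ there is a Borel equivalence relation with uniformly bounded classes such that each $r$-ball meets at most $n+1$ classes.

\begin{prop}[{\cite[Theorem 7.3 and Section 8]{CJMST}}]\label{prop:asdim}
\leavevmode
\begin{enumerate}
\item[(1)] An increasing union of locally finite Borel graphs, each of finite Borel asymptotic dimension, has hyperfinite connectedness relation.
\item[(2)] The graph generated by a bounded-to-one Borel function has Borel asymptotic dimension at most $1$.
\end{enumerate}
\end{prop}

\subsection{Acylindrical actions}

From now on, the action $G\curvearrowright X$ is \textbf{acylindrical}: for each $\varepsilon$ there are $R,N$ such that, whenever $d(x,y)\ge R$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $\varepsilon$. The lemmas below are forms of the convergence dynamics of such actions (cf.\ \cite{Sun}). Put $U_R(\xi)=\{\eta\in\partial X:(\xi,\eta)_o>R\}$.

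\begin{lem}\label{lem:returns}
Given $C$, the following holds for all large $R$ and all $\xi\in\partial X$. Only finitely many $g\in G$ satisfy $d(o,go)\le C$ and $g^{-1}U_R(\xi)\cap U_R(\xi)\ne\emptyset$.
\end{lem}

\begin{proof}
Choose $y\in X$ with $(y,\xi)_o>R$, and let $x\in[o,y]$ be at distance $R/2$ from $o$. Let $g$ be as in the statement, with $\eta,g^{-1}\eta\in U_R(\xi)$. Then $(y,\eta)_o\gtrsim R$ and $(gy,\eta)_o\gtrsim R-C$. Also $(x,y)_o=R/2$ and $(gx,gy)_o\ge R/2-C$. By \eqref{eq:hyp}, $(x,gx)_o\gtrsim R/2-C$, so $d(x,gx)\lesssim3C$. Now apply acylindricity to $o$ and $x$.
\end{proof}

For a subgroup $H\le G$, let $\Omega_H=\{\xi\in\partial X:\sup_{h\in H}(ho,\xi)_o<\infty\}$, the complement of the limit set of $H$. Let $\Theta\subset(\partial X)^3$ be the set of triples of distinct points.

\begin{lem}\label{lem:smooth}
There is an $H$-equivariant Borel map from $\Omega_H$ to the nonempty finite subsets of $H$. There is also a $G$-equivariant Borel map from $\Theta$ to the nonempty finite subsets of $G$. In particular, $H\curvearrowright\Omega_H$ and $G\curvearrowright\Theta$ are smooth, with finite stabilizers.
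\end{lem}

\begin{proof}
We first show that each point has a neighborhood $V$ such that $g^{-1}V\cap V\neq\emptyset$ for only finitely many elements $g$ of the acting group.

Let $\xi\in\Omega_H$ and $M=\sup_h(ho,\xi)_o$. For large $R$ we have $(ho,\eta)_o\lesssim M$ for all $h\in H$ and $\eta\in U_R(\xi)$. If $\eta,h^{-1}\eta\in U_R(\xi)$, then $d(o,ho)\lesssim2M$ by \eqref{eq:dist}, and Lemma \ref{lem:returns} applies.

Let $(\xi_1,\xi_2,\xi_3)\in\Theta$ have pairwise Gromov products at most $M$. Suppose that $\eta_i,g^{-1}\eta_i\in U_R(\xi_i)$ for $i=1,2,3$, with $R$ large. By \eqref{eq:hyp}, each of the bounds $(go,\eta_i)_o\lesssim M$ and $(g^{-1}o,g^{-1}\eta_i)_o\lesssim M$ fails for at most one $i$. So both hold for some $i$, and we conclude as before.

In either case, cover the space by countably many such open sets $V_k$. Let $\Phi(y)=\{g:g^{-1}y\in V_k\}$, where $k$ is least such that this set is nonempty. Then $\Phi$ is the required map. The finite set $\Phi(y)^{-1}y$ depends only on the orbit of $y$, which gives smoothness.
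\end{proof}

\begin{lem}\label{lem:stab}
The stabilizer of each point of $\partial X$ is virtually cyclic (possibly finite), and it is infinite for only countably many points. If $H\le G$ is not acylindrically hyperbolic, then $\Omega_H$ contains every point with finite stabilizer.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{Osin}, a subgroup $H$ has bounded orbits, or is virtually cyclic and contains a loxodromic element, or contains independent loxodromic elements. In the first case $\Omega_H=\partial X$, so by Lemma \ref{lem:smooth} the group $H$ is finite if it fixes a boundary point. In the second case $\partial X\setminus\Omega_H$ consists of the two fixed points of a loxodromic element. In the third case $H$ is acylindrically hyperbolic and fixes no boundary point. All the assertions follow.
\end{proof}

\section{Uniform amenability and hyperfiniteness of the boundary action}

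\subsection{Amenability on compact sets}

Call a path in an orbit \emph{ascending} if it never goes much deeper into the horoballs than its starting point. By \eqref{eq:conf}, two nearby boundary points stay close along a path that is ascending for both. Every path splits at its deepest point into two ascending paths. Together, these facts let three independent points share a long random path with unexpectedly high probability.

\begin{prop}\label{prop:measure}
The action $G\curvearrowright\partial X$ is $\mu$-hyperfinite for every Borel probability measure $\mu$.
\end{prop}

\begin{proof}
The atoms lie in countably many orbits, so we may assume that $\mu$ has no atoms. Choose a length function $\ell$ on $G$ with $\sum_ge^{-\ell(g)}<\infty$, and replace $\mu$ by the normalization of $\sum_ge^{-\ell(g)}g_*\mu$. Then $J(g,\xi)=\frac{dg_*\mu}{d\mu}(\xi)$ is bounded for each $g$. Off an invariant null set, which we discard, $J(gh,\xi)=J(g,\xi)J(h,g^{-1}\xi)$.

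Suppose that the action is not $\mu$-hyperfinite, and take $S$ and $A$ from Proposition \ref{prop:Kai}. For $s\in S$ put
\[
P(s,\xi)=\frac{\min\{1,J(s,\xi)\}}{2|S|}\,1_A(\xi)1_A(s^{-1}\xi),\qquad P(1,\xi)=1_A(\xi)-\sum_{s\in S}P(s,\xi).
\]
From now on, letters $s$ range over $S\cup\{1\}$. Consider the Markov chain on $A$ that picks the letter $s$ with probability $P(s,\xi)$ and moves from $\xi$ to $s^{-1}\xi$. Since $P(s,\xi)=P(s^{-1},s^{-1}\xi)J(s,\xi)$, the chain with its letters is reversible with respect to $\nu=\mu|_A/\mu(A)$.

Put $a(s,\xi)=P(s,\xi)J(s,\xi)^{-1/2}$. The chain is lazy, so Cheeger's inequality \cite[Section 10]{Woess} gives $\rho<1$ such that the symmetric operator
\begin{equation}\label{eq:op}
\psi\mapsto\sum_sa(s,\cdot)\,\psi(s^{-1}\cdot)
\end{equation}
has norm at most $\rho$ on $\ell^2$ of almost every orbit. For a word $w=(s_1,\dots,s_n)$, write $w_i=s_1\cdots s_i$ and $P(w,\xi)=\prod_iP(s_i,w_{i-1}^{-1}\xi)$. We estimate
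\[
I_n=\sum_{|w|=n}\int P(w,\xi)\,d\mu(\xi)\left(\int J(w_n,\eta)^{1/2}d\mu(\eta)\right)^2
\]
from above and from below.

\medskip\noindent\emph{Step 1: $I_n\le\rho^n$.} Define a self-adjoint operator $T$ on $L^2(\mu^3)$ by
\[
T\varphi(\theta)=\sum_sa(s,\xi)\big(J(s,\xi)J(s,\eta)J(s,\zeta)\big)^{1/2}\varphi(s^{-1}\theta),\qquad\theta=(\xi,\eta,\zeta).
\]
Then $I_n=\langle T^n1,1\rangle$. The measure $\mu^3$ is carried by $\Theta$, which has a Borel transversal by Lemma \ref{lem:smooth}. So $L^2(\mu^3)$ is a direct integral of the spaces $\ell^2(O)$ over the orbits $O\subset\Theta$. On $\ell^2(O)$ the operator $T$ is given by \eqref{eq:op}, with $a$ evaluated at the first coordinate.

For $\psi\in\ell^2(O)$, let $\bar\psi(\xi)$ be the $\ell^2$-norm of $\psi$ on the triples with first coordinate $\xi$. By the Cauchy--Schwarz inequality,
\[
|\langle T\psi,\psi\rangle|\le\sum_{\xi,s}a(s,\xi)\bar\psi(\xi)\bar\psi(s^{-1}\xi)\le\rho\|\psi\|^2.
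\]
Thus $\|T\|\le\rho$.

\medskip\noindent\emph{Step 2: good paths.} Run the chain $\xi_0,\xi_1,\dots$ from the distribution $\nu$, with letters $s_1,s_2,\dots$. Put $Y_i=\log J(s_i,\xi_{i-1})$ and $m(\xi)=\sum_sP(s,\xi)\log J(s,\xi)$. Following Lyons and Zheng \cite{LZ}, write
\[
2\log J(w_n,\xi_0)=\sum_{i=1}^n\big(Y_i-m(\xi_{i-1})\big)-\sum_{i=1}^n\big(-Y_i-m(\xi_i)\big)+m(\xi_0)-m(\xi_n).
\]
The first sum is a martingale with bounded increments. The second has the same distribution, by reversibility. By Azuma's inequality there is $c_0>0$ such that, for each $\alpha>0$ and all large $n$,
\begin{equation}\label{eq:azuma}
\Pr\big(J(w_n,\xi_0)<e^{-\alpha n}\big)\le2e^{-c_0\alpha^2n}.
\end{equation}

Fix $\alpha>0$ with $e^{-15\alpha}>\rho$, and then $0<\varepsilon<\min\{\alpha,c_0\alpha^2/3\}$. By Lusin's theorem, there is a compact $K\subset A$ with $1-2\nu(A\setminus K)\ge e^{-\varepsilon}$ on which all the functions $P(s,\cdot)$ are continuous. Their nonzero values are bounded away from $0$. Hence there is $R$ such that
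\begin{equation}\label{eq:lusin}
P(s,\xi)\le e^\varepsilon P(s,\eta)\qquad\text{whenever }\xi,\eta\in K\text{ and }(\xi,\eta)_o\ge R.
\end{equation}
Let $\kappa$ bound the errors in \eqref{eq:coc} and \eqref{eq:conf}. Call a pair $(w,\xi)$ with $|w|=n$ \emph{ascending} if
\[
w_i^{-1}\xi\in K\quad\text{and}\quad\beta_\xi(w_io)\ge-\kappa\qquad(0\le i\le n).
\]
Call it \emph{good} if in addition $J(w_n,\xi)\ge e^{-\alpha n}$.

Let $P_K$ be the compression of the Markov operator to $L^2(K,\nu)$. It is self-adjoint, so Jensen's inequality for the spectral measure gives
\[
\Pr(\xi_0,\dots,\xi_{2n}\in K)=\langle P_K^{2n}1_K,1_K\rangle\ge\langle P_K1_K,1_K\rangle^{2n}\ge e^{-2\varepsilon n}.
\]
On this event, let $\tau\in\{0,\dots,2n\}$ minimize $\beta_{\xi_0}(w_\tau o)$. Starting at $\xi_\tau$, read $n$ steps forwards if $\tau\le n$, and $n$ steps backwards otherwise. By \eqref{eq:coc}, the resulting pair is ascending.

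There are $2n+1$ possibilities for $\tau$, and the chain is stationary and reversible. So an $n$-step path is ascending with probability at least $e^{-2\varepsilon n}/(2n+1)$. By \eqref{eq:azuma}, for large $n$ it is good with probability at least $e^{-3\varepsilon n}$.

\medskip\noindent\emph{Step 3: $I_n\ge e^{-15\alpha n}$ for large $n$.} Partition $K$ into finitely many Borel sets, in each of which all Gromov products are at least $R+2\kappa$. For each large $n$, Step 2 gives a part $Q$ such that
\[
\sum_{|w|=n}m_w\ge e^{-4\varepsilon n},\quad\text{where}\quad m_w=\int_{A_w}P(w,\xi)\,d\mu(\xi),\quad A_w=\{\xi\in Q:(w,\xi)\text{ is good}\}.
\]

For a word $w$ of any length $k$, let $t_w$ be the supremum of $P(w,\xi)$ over those $\xi\in Q$ for which $(w,\xi)$ is ascending. Put $t_w=0$ if there are none. If $\xi,\eta$ are two such points, then $(w_k^{-1}\xi,w_k^{-1}\eta)_o\ge R$ by \eqref{eq:conf}. Fixing $\eta$ and using \eqref{eq:lusin}, we obtain
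\[
\sum_st_{ws}\le t_w\sum_se^\varepsilon P(s,w_k^{-1}\eta)=e^\varepsilon t_w.
\]
Hence $\sum_{|w|=n}t_w\le e^{\varepsilon n}$.

We have $m_w\le t_w\mu(A_w)$ and $\int J(w_n,\eta)^{1/2}d\mu(\eta)\ge e^{-\alpha n/2}\mu(A_w)$. Sum over the words of length $n$ with $t_w>0$, and apply H\"older's inequality:
\[
I_n\ge e^{-\alpha n}\sum_w\frac{m_w^3}{t_w^2}\ge e^{-\alpha n}\frac{(\sum_wm_w)^3}{(\sum_wt_w)^2}\ge e^{-(\alpha+14\varepsilon)n}\ge e^{-15\alpha n}.
\]
This contradicts Step 1.
\end{proof}

Together with Lemma \ref{lem:stab} and Proposition \ref{prop:FKSV}, this gives the following.

\begin{cor}\label{cor:compact}
For all compact $K\subset\partial X$, finite $S\subset G$ and $\varepsilon>0$, there are an open set $U\supset K$ and a continuous $q:\partial X\to\Prob(G)$ with $\|q(s\xi)-sq(\xi)\|<\varepsilon$ for all $s\in S$ and $\xi\in U$.
\end{cor}

\subsection{Choosing a compact set at random}

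In this subsection, fix a boundary with heights $Z$, a finite symmetric set $S\subset G$ and $\varepsilon>0$. Let $H=\langle S\rangle$, and let $B_n$ be the ball of radius $n$ in $H$ for the word metric of $S$. For $z\in Z$ define
\[
D_z(n)=\max_{g,h\in B_n}\tfrac12\big(d(go,ho)-b_z(g)-b_z(h)\big).
\]
This measures how closely $B_no$ approaches $\pi(z)$. Unlike the Gromov product, it transforms with no additive error. When $D_z$ is unbounded, put
\[
N_z(t)=\min\{n:D_z(n)\ge t\}\qquad(t\in\R).
\]

\begin{lem}\label{lem:depth}
There is a constant $c$ such that the following hold for all $z\in Z$.
\begin{enumerate}
\item[(1)] $|D_z(n)-\max_{h\in B_n}(ho,\pi(z))_o|\le c$ for all $n$. In particular, $D_z$ is unbounded if and only if $\pi(z)\notin\Omega_H$.
\item[(2)] If $\pi(z)\notin\Omega_H$, then $|N_{s^{-1}z}(t+b_z(s))-N_z(t)|\le1$ for all $s\in S$ and $t\in\R$.
\end{enumerate}
\end{lem}

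\begin{proof}
(1) Put $\xi=\pi(z)$. Up to a uniformly bounded error, the expression being maximized equals
\[
(go,\xi)_o+(ho,\xi)_o-(go,ho)_o.
\]
By \eqref{eq:hyp}, this is $\lesssim\max\{(go,\xi)_o,(ho,\xi)_o\}$. For $g=1$ it equals $(ho,\xi)_o$.

(2) By the cocycle identity, $D_{s^{-1}z}(n)-b_z(s)$ is the maximum of $\frac12(d(go,ho)-b_z(g)-b_z(h))$ over $g,h\in sB_n$. Now use $sB_n\subset B_{n+1}$ and $B_n\subset sB_{n+1}$.
\end{proof}

For a finite sequence $\sigma=(\sigma_0,\dots,\sigma_{m-1})$ of natural numbers, let
\[
C_\sigma=\Big\{\xi\in\partial X:\max_{h\in B_{\sigma_k}}(ho,\xi)_o\ge k-c\ \text{ for all }k<m\Big\}.
\]
Call $\sigma$ \emph{sufficient} if there is a Borel map $q_\sigma:\partial X\to\Prob(G)$ with $\|q_\sigma(s\xi)-sq_\sigma(\xi)\|<\varepsilon$ for all $s\in S$ and $\xi\in C_\sigma$. Fix one such map for each sufficient $\sigma$.

\begin{lem}\label{lem:sufficient}
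Every $f\in\N^\N$ has a sufficient initial segment.
\end{lem}

\begin{proof}
The sets $C_{f|m}$ decrease. Each $C_{f|(k+1)}$ is covered by finitely many sets of the form $\{\xi:(ho,\xi)_o\ge k-c\}$. By \eqref{eq:hyp}, the diameters of these sets tend to $0$ as $k\to\infty$, uniformly in $h$. Since $\partial X$ is complete, $K=\bigcap_m\overline{C_{f|m}}$ is compact. For the same reason, every sequence $\xi_m\in C_{f|m}$ has a subsequence converging to a point of $K$. So the open set $U\supset K$ of Corollary \ref{cor:compact} contains $C_{f|m}$ for large $m$.
\end{proof}

\begin{thm}\label{thm:uniform}
The action of $G$ on any boundary with heights is uniformly Borel amenable.
\end{thm}

\begin{proof}
The set $\pi^{-1}(\Omega_H)$ is Borel and $H$-invariant. On it, let $p(z)$ be the uniform measure on the finite set that Lemma \ref{lem:smooth} assigns to $\pi(z)$. This map is $H$-equivariant.

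Now let $\pi(z)\notin\Omega_H$. Put $M=\sup\{|b_z(s)|:z\in Z,\ s\in S\}$, which is finite, and fix an integer $L\ge(M+2)/\varepsilon$. Choose independently $u$ uniformly in $[0,L]$ and, for each $k\ge0$, an integer $v_k$ uniformly in $\{1,\dots,2^kL\}$. Define a random sequence $f_z\in\N^\N$ by
\[
f_z(k)=N_z(u+k)+v_k.
\]
Let $\sigma_z$ be its shortest sufficient initial segment, which exists by Lemma \ref{lem:sufficient}. We have $D_z(f_z(k))\ge k$ for all $k$. So Lemma \ref{lem:depth}(1) shows that $\pi(z)\in C_{\sigma_z}$ for every outcome. Set
\[
p(z)=\sum_\sigma\Pr(\sigma_z=\sigma)\,q_\sigma(\pi(z)).
\]
The sum is countable and its coefficients are Borel in $z$, so $p$ is Borel.

Let $s\in S$ and $z'=s^{-1}z$. We couple the random choices for $z$ and $z'$. We can arrange $u'=u+b_z(s)$ except with probability at most $M/L$. When this holds, $N_z(u+k)$ and $N_{z'}(u'+k)$ differ by at most $1$ for every $k$, by Lemma \ref{lem:depth}(2). We can then arrange $f_z(k)=f_{z'}(k)$ except with probability at most $1/(2^kL)$. Altogether $f_z=f_{z'}$, and hence $\sigma_z=\sigma_{z'}$, except with probability at most $(M+2)/L\le\varepsilon$. Therefore
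\[
\|p(s^{-1}z)-s^{-1}p(z)\|\le\mathbb{E}\,\big\|q_{\sigma_{z'}}(s^{-1}\pi(z))-s^{-1}q_{\sigma_z}(\pi(z))\big\|\le\varepsilon+2\varepsilon.
\]
Since $S$ and $\varepsilon$ were arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of the Main Theorem}

For case (a) we need one more result, which does not involve $X$.

\begin{prop}\label{prop:hypgraph}
Let a finitely generated group $H$ act properly on a connected hyperbolic graph $\Gamma$ of bounded degree. Then the Schreier graph of every uniformly Borel amenable action $H\curvearrowright Z$ has finite Borel asymptotic dimension.
\end{prop}

\begin{proof}
Let $V$ be the vertex set of $\Gamma$ and fix $v_*\in V$. Let $\delta\ge1$ be an integer such that $(x,z)_v\ge\min\{(x,y)_v,(y,z)_v\}-\delta$ for all vertices. The constants $C_1,C_2,C_3$ below depend only on $\Gamma$.

Vertex stabilizers are finite, so $W=(Z\times V)/H$ is a standard Borel space. The edges of $\Gamma$ make it a Borel graph of bounded degree. For each $z$, the map $v\mapsto[z,v]$ sends balls of $\Gamma$ onto balls of $W$ of the same radius. By properness, $z\mapsto[z,v_*]$ is a coarse embedding of the Schreier graph into $W$. So it suffices to find, for each large integer $r$, a uniformly bounded Borel equivalence relation on $W$ such that the $r$-ball about each point $[z,v_*]$ meets a number of classes bounded independently of $r$.

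Put $R=(80\delta+2)r$, and let $B$ be the $R$-ball about $v_*$ in $\Gamma$. Choose a Borel map $p:Z\to\Prob(H)$ with $\|hp(h^{-1}z)-p(z)\|\le0.01$ for all $z$, whenever $d(v_*,hv_*)\le2R$. Push measures forward to $V$ by the orbit map of $v_*$. Let $\nu_z$ be the image of $p(z)$. Let $\nu_{z,v}$ be the average of $h\nu_{h^{-1}z}$ over those $h$ that minimize $d(v,hv_*)$. Then $(z,v)\mapsto\nu_{z,v}$ is equivariant, and
\begin{equation}\label{eq:close}
\|\nu_{z,v}-\nu_z\|\le0.01\qquad(v\in B).
\end{equation}

For vertices with $d(v,v')=20\delta$, put $\Sh(v,v')=\{u\in V:(v,u)_{v'}\le\delta\}$. Given $z$, call $(v,v')$ a \emph{step} if $\nu_{z,v}(\Sh(v,v'))\ge0.6$. Call $v$ \emph{stuck} if no step starts at $v$. Both notions are $H$-invariant. In the next two claims, $z$ is fixed.

\medskip\noindent\emph{Claim 1. The stuck vertices of $B$ lie within distance $C_1$ of a geodesic of length at most $2R$.}

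Suppose that $v_1,v_2,v_3\in B$ are stuck and that $(v_j,v_k)_{v_i}\ge21\delta$ whenever $\{i,j,k\}=\{1,2,3\}$. Let $v_i'$ be at distance $20\delta$ from $v_i$ on a geodesic to $v_{i+1}$, with indices modulo $3$.

If $u\notin\Sh(v_i,v_i')$, then $(u,v_i')_{v_i}<19\delta$, and so $(u,v_j)_{v_i}<21\delta$ for both $j\ne i$. On the other hand,
\[
(u,v_j)_{v_i}+(u,v_i)_{v_j}=d(v_i,v_j)\ge42\delta.
\]
So each $u$ lies in at least two of the three sets $\Sh(v_i,v_i')$, and their $\nu_z$-measures add up to at least $2$. But by \eqref{eq:close} each has measure less than $0.61$, a contradiction.

Now let $x,y\in B$ be stuck vertices at maximal distance, and let $v\in B$ be stuck. One of the three Gromov products of $x,y,v$ is less than $21\delta$. If it is $(x,y)_v$, then $v$ is close to $[x,y]$. Otherwise, maximality of $d(x,y)$ shows that $v$ is within $42\delta$ of $x$ or $y$. This proves the claim.

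\medskip\noindent\emph{Claim 2. There is a ball of radius $C_2$ that meets every sequence of $4r$ consecutive steps starting within distance $r$ of $v_*$.}

Let $x_0,\dots,x_n$ be such a sequence, where $n=4r$. It lies in $B$. By \eqref{eq:close}, the sets $\Sh$ of any two steps in $B$ intersect. Applying this to consecutive steps gives $(x_{i-1},x_{i+1})_{x_i}\le2\delta$.

Let $u\in\Sh(x_{n-1},x_n)$. Induction upwards on $i$ gives $(x_0,x_{i+1})_{x_i}\le3\delta$, and induction downwards gives $(x_i,u)_{x_{i+1}}\le3\delta$. Hence
\[
d(x_0,x_{i+1})\ge d(x_0,x_i)+14\delta\quad\text{and}\quad(x_0,u)_{x_i}\le4\delta\qquad(0\le i<n).
\]
Thus $x_0,\dots,x_{n-1}$ advance along a bounded neighborhood of $[x_0,u]$, up to distance at least $42\delta r$ from $x_0$.

If $y_0,\dots,y_n$ is a second such sequence, we can use the same $u$ for both. We have $d(x_0,y_0)\le2r$ and $14\delta r\le d(x_0,x_r)\le20\delta r$. By thinness of the triangle $x_0y_0u$, the vertex $x_r$ is at bounded distance from a point of $[y_0,u]$ that is within $22\delta r$ of $y_0$. So it is at bounded distance from some $y_j$. A ball about $x_r$ therefore proves the claim.

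\medskip
Assume $r\ge4C_1$. Choose a Borel maximal $r$-separated subset $W_0$ of the set of stuck points of $W$. Define a Borel function $F:W\to W$ as follows. A stuck point goes to a nearest point of $W_0$. Any other point $[z,v]$ goes to $[z,v']$ for some step $(v,v')$. Then $F$ moves points by at most $\max\{r,20\delta\}$, so it is bounded-to-one.

Fix $z$, and consider a point in the $r$-ball about $[z,v_*]$. Until it becomes stuck, its forward $F$-orbit lifts to a sequence of steps in $\Gamma$. So within $4r+1$ iterations the orbit reaches either the image of the ball in Claim 2, or a point of $W_0$ with a lift in $B$. Lifts of distinct points of $W_0$ are stuck and $r$-separated. By Claim 1, and since $R/r$ is constant, boundedly many points of $W_0$ have lifts in $B$.

Thus the $r$-ball about $[z,v_*]$ is covered by at most $C_3$ balls of radius $4r+1$ in the graph generated by $F$. By Proposition \ref{prop:asdim}(2), there is a Borel equivalence relation on $W$, uniformly bounded in that graph, for which each such ball meets at most two classes. It is uniformly bounded in $W$ as well, and the $r$-ball about $[z,v_*]$ meets at most $2C_3$ of its classes.
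\end{proof}

\begin{proof}[Proof of the Main Theorem]
(1) By Lemma \ref{lem:heights} and Theorem \ref{thm:uniform}, the action is uniformly Borel amenable. If it is treeable, then it is hyperfinite by Proposition \ref{prop:NV}. Conversely, hyperfinite relations are always treeable.

(2a) Write $G$ as an increasing union of finite symmetric sets $S_n$, and put $H_n=\langle S_n\rangle$. Pushing measures forward by an $H_n$-equivariant map $G\to H_n$ shows that $H_n\curvearrowright Z$ is uniformly Borel amenable. By Proposition \ref{prop:hypgraph}, the Schreier graph of each $S_n$ has finite Borel asymptotic dimension. Now apply Proposition \ref{prop:asdim}(1).

(2b) By Lemma \ref{lem:stab}, only countably many $\xi\in\partial X$ have infinite stabilizer. For such $\xi$, the fiber $\pi^{-1}(\xi)$ meets every orbit in $\pi^{-1}(G\xi)$. The relation on this fiber is induced by a virtually cyclic group, so the action on $\pi^{-1}(G\xi)$ is hyperfinite.

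It remains to treat the set $Z_0$ of those $z$ for which $\pi(z)$ has finite stabilizer. Let $\mathcal T$ be the tree and $V$ its vertex set. By Lemmas \ref{lem:smooth} and \ref{lem:stab}, each vertex stabilizer acts smoothly on $Z_0$. Hence $G$ acts smoothly on $Z_0\times V$, and $W=(Z_0\times V)/G$ is a standard Borel space. The edges of $\mathcal T$ make $W$ a Borel graph.

Each component of $W$ is the quotient of $\mathcal T$ by the finite stabilizer of a point of $Z_0$. This finite group fixes a vertex, so the quotient is a tree. For any vertex $v_*$, the map $z\mapsto[z,v_*]$ is a Borel reduction of the orbit equivalence relation to the connectedness relation of $W$. So $G\curvearrowright Z_0$ is treeable, and it is hyperfinite by Proposition \ref{prop:NV}.
\end{proof}

\end{document}
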